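\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{defi}{Definition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[defi]{Remark}
\numberwithin{equation}{section}

\title{\bf Rigidity of tight surfaces in $\R^3$\\ with finitely many punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a torus of revolution remains rigid when an arbitrary finite set is removed from it: every smooth isometric embedding of the punctured torus into $\R^3$ is the restriction of a rigid motion. In the real analytic category the same holds for every tight surface, provided that the punctures avoid a finite exceptional set, which is empty if the zeros of the curvature are simple. This extends the theorem of Greene and Wu on punctured ovaloids to non-convex surfaces, and answers a question in Ghomi's list of open problems. The main step is local: an isometric embedding of a smooth metric cannot form a peak at an isolated singularity if the curvature there is non-zero, or vanishes along a curve as it does on a tight surface.
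\end{abstract}

\section{Introduction}

A surface in $\R^3$ is \emph{rigid} if each of its isometric embeddings into $\R^3$ is the restriction of a rigid motion. By a theorem of Cohn-Vossen \cite{CoV}, closed surfaces of curvature $K>0$ are rigid. The property is lost when a small disk is cut out \cite{Pog}, but Greene and Wu \cite{GrWu} proved in 1971 that it survives the removal of finitely many points. No behavior of the embedding at the punctures is prescribed, so theirs is a theorem on isolated singularities, and it rests on convexity.

The classical non-convex surfaces of rigidity theory are the \emph{tight} ones, i.e. the closed surfaces with $\int K^+dA=4\pi$. The basic example is a torus of revolution. Alexandrov \cite{Al1} proved that analytic tight surfaces are rigid in the analytic category. Nirenberg \cite{Nir} treated the smooth case under additional hypotheses, one of them being that $dK\neq0$ where $K=0$; see also Han and Khuri \cite{HaKh}. Some hypothesis is needed, by recent work of Ghomi, Qiu, Raffaelli and Zhang \cite{GQRZ}. These rigidity theorems require the competing surface to be regular everywhere. Our aim is to allow it to have isolated singularities. We describe the results below.

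\vspace{0.2cm}
\noindent{\bf 1. Punctured tight surfaces.} Ghomi's list \cite{Gho} asks whether there exist non-convex surfaces that remain rigid after finitely many points are deleted, and proposes as candidates the analytic tight surfaces, such as a torus of revolution.

We answer this in the affirmative. We prove (Theorem \ref{torus}) that \emph{a torus of revolution minus any finite set is rigid among smooth embeddings}. We also prove (Corollary \ref{analytic}) that \emph{every analytic tight surface $S$ has a finite subset $Z$ such that $S\setminus P$ is rigid among analytic embeddings, for any finite set $P$ disjoint from $Z$}. Under Nirenberg's condition on $dK$ the set $Z$ is empty. Punctures at points of $Z$ are not covered by our results.

\vspace{0.2cm}
\noindent{\bf 2. Peaks of isometric embeddings.} The proofs of Alexandrov and Nirenberg start from the fact that the region $K>0$ lies on the boundary of the convex hull, because the support planes of the hull use up all the positive curvature. A puncture can spoil this count. Indeed, the surface might form a \emph{peak} there, i.e. lie in a pointed cone with vertex at the singularity, and a peak has an open set of support planes at no cost in curvature. A flat sheet can be embedded in this way.

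We show (Theorem \ref{nopeak}) that an isometric embedding has no peak at a point where $K\neq0$, nor at an ordinary point of a parabolic curve. For $K>0$ this is contained in \cite{GrWu}. For $K<0$, isolated singularities of surfaces with a regular metric were studied by Rozendorn \cite{Ro1,Ro2}, for surfaces that are of class $C^1$ at the singular point and so have no peak by assumption.

\vspace{0.2cm}
\noindent{\bf 3. The limit unit normal.} Our method is to replace the puncture by a circle of directions and to extend the Gauss map to this circle. Such a \emph{limit unit normal} was obtained, and used to detect embeddedness, by G\'alvez, Hauswirth and Mira \cite{GHM} for constant $K>0$; see \cite{GJM} for elliptic Monge-Amp\`ere equations. Those papers use the conformal structure of the second fundamental form, which does not exist in our situation. We construct the limit normal at a peak with no condition on the sign of $K$ (Theorem \ref{limit}), by means of a unique continuation property of the plane sections. We then prove that the limit cone has no inflections inside the region $K<0$, and that this is incompatible with embeddedness.

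\vspace{0.2cm}
Section \ref{sec:prelim} collects some formulas and a lemma on plane curves. Section \ref{sec:local} contains the local study of peaks. In Section \ref{sec:tight} we deduce the rigidity of the convex part of a punctured tight surface. In Section \ref{sec:torus} we propagate it across the inner part of a torus of revolution, and we close with some open problems.

\section{Surfaces in $\R^3$ with curvature of arbitrary sign}\label{sec:prelim}

Throughout, smooth means $C^\infty$, an embedding is an injective immersion, and rigid motions may reverse orientation. Given a smooth immersion $f$, we denote by $N$ its unit normal, by $W$ its shape operator, by $II$ its second fundamental form, and by $J$ the rotation of angle $\pi/2$ in the tangent plane. The letters $c,C$ stand for positive constants that may change from line to line.

\subsection*{Plane sections}

Assume that the height $t=x_3$ has no critical points on the surface, and that its level curves are closed. We view them as a moving plane curve $\gamma_t$, with arc length $s$, tangent angle $\psi$, normal $\zeta=(\sin\psi,-\cos\psi)$ and normal velocity $v$. Then $N=\pm(\zeta,-v)/\sqrt{1+v^2}$. If $\partial_t$ is the derivative along the normal trajectories, we have $\psi_t=-v_s$ and $\partial_t\,ds=v\psi_s\,ds$. In the basis $\partial_s,\partial_t$, the entries of $\pm\sqrt{1+v^2}\,II$ are $-\psi_s$, $v_s$, $v_t$. Hence
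\begin{equation}\label{jac}
\psi_tv_s-\psi_sv_t=\cK,\qquad \cK:=K(1+v^2)^2 .
\end{equation}
For any smooth function $F$ on the circle, integration by parts gives
$$\frac{d}{dt}\int_{\gamma_t}F(\psi)\,ds=\int_{\gamma_t}(F''+F)(\psi)\,v\,d\psi .$$
Differentiating again and using \eqref{jac},
\begin{equation}\label{second}
\frac{d^2}{dt^2}\int_{\gamma_t}F(\psi)\,ds=-\int_{\gamma_t}(F''+F)(\psi)\,\cK\,ds .
\end{equation}
If $F$ is compactly supported in an open interval $I$, the same computation is valid with both integrals restricted to one connected component of $\{\psi\in I\}$.

Finally, the function $\varrho:=\la\gamma_t,\zeta\ra-tv=\pm\sqrt{1+v^2}\,\la f,N\ra$ satisfies
\begin{equation}\label{rho}
d\varrho=-t\,dv\qquad\text{along the level curves of }\psi .
\end{equation}

\subsection*{Asymptotic curves}

Assume now that $K<0$, and put $\phi=\frac14\log(-K)$. Let $e_1,e_2$ be unit vector fields along the two asymptotic directions, in either order. Then $We_1=kJe_1$ and $We_2=-kJe_2$, with $k^2=-K$. Write $n=Je_1$ and $e_2=\cos\omega\,e_1+\sin\omega\,n$. Taking the scalar product of the Codazzi equation $(\nabla_{e_1}W)e_2=(\nabla_{e_2}W)e_1$ with $e_2$ and with $e_1$, we get
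\begin{equation}\label{cod}
\nabla_{e_1}e_2=\sin\omega\;e_2(\phi)\,Je_2,\qquad \nabla_{e_2}e_1=-\sin\omega\;e_1(\phi)\,Je_1 .
\end{equation}
This is a form of the classical equations of Rozhdestvenskii and Poznyak, see \cite{HaHo}.

We denote by a prime the derivative along the vector field $e_2/\sin\omega=\cot\omega\,e_1+n$, and by $\tau$ the parameter of its integral curves. Put $\phi_1=e_1(\phi)$ and $\phi_n=n(\phi)$, and let $\kappa=\la\nabla_{e_1}e_1,n\ra$ be the geodesic curvature of the curves of the first family. Then
\begin{equation}\label{kappa}
\kappa'=3(\phi'-\phi_n)\,\kappa+\phi_1^2-\nabla^2\phi(e_1,e_1)+K .
\end{equation}
Indeed, by \eqref{cod} we have $\mu:=\la\nabla_ne_1,n\ra=-\phi_1-\kappa\cot\omega$ and $e_1(\omega)=\sin\omega\;e_2(\phi)-\kappa$. Also, $e_1(\phi_1)=\nabla^2\phi(e_1,e_1)+\kappa\phi_n$. We substitute these in the structure equation $e_1(\mu)-n(\kappa)+\kappa^2+\mu^2=-K$. The terms in $\kappa^2$ cancel, and \eqref{kappa} follows because $\phi_1\cot\omega=\phi'-\phi_n$.

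The Gauss and Weingarten formulas show that the complex vector $V=N+i\,df(n)$ satisfies
\begin{equation}\label{frame}
V'=-ik\cot\omega\,V+(i\phi_1-k)\,df(e_1).
\end{equation}

The coefficient $\cot\omega$ will not be under control, so we use quantities that do not see it. Let $(x,y)$ be normal coordinates at a point $p$, and $r=\sqrt{x^2+y^2}$. For a unit vector $w$ near $p$, let $b(w)$ be the signed distance from $p$ to the geodesic tangent to $w$. Let $\sigma(w)$ be the angle that this geodesic makes with $\partial_x$ at its point closest to $p$. These are smooth functions on the unit tangent bundle, invariant under the geodesic flow, with $b=\la(x,y),Jw\ra+O(r^2)$ and $\sigma=\arg w+O(r)$. We always evaluate them at $w=e_1$.

By \eqref{cod}, the lift of $e_2/\sin\omega$ to the unit tangent bundle through $e_1$ is the sum of three terms: $\cot\omega$ times the geodesic spray, the horizontal lift of $n$, and a rotation of the fiber with speed $-\phi_1$. The first one annihilates $b$ and $\sigma$. Therefore
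\begin{equation}\label{bsigma}
b'=1+O(r+r|\phi_1|),\qquad \sigma'=-(1+O(r))\,\phi_1+O(1),\qquad e_1(\sigma)=(1+O(r))\,\kappa,
\end{equation}
with constants that depend only on the metric.

\subsection*{A comparison of lengths}

By the \emph{spherical length} of a curve in the plane $x_3=1$ we mean the length of its radial projection to $\Sp^2$.

\begin{lem}\label{curves}
Let $\beta$ be a closed regular $C^1$ curve in the plane $x_3=1$ that is a $C^1$ limit of positively oriented smooth Jordan curves $\beta_j$.
\begin{enumerate}
\item[(i)] If the tangent angle of $\beta$ is non-decreasing, the spherical length of $\beta$ is less than $2\pi$.
\item[(ii)] If the tangent angle is non-increasing on a proper closed arc $B$, then $B$ has smaller spherical length than the complementary arc $A$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i) the total turning is $2\pi$, so $\beta$ is a convex curve. Its projection is a convex curve in an open hemisphere, and has length less than $2\pi$.

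For (ii), let $\ell$ be a line transversal to $\beta$. For large $j$, the crossings of $\ell$ with $\beta_j$ correspond to those with $\beta$. They are grouped in pairs, as the endpoints of the chords cut by $\ell$ on the interior domain $\Omega_j$ of $\beta_j$. Passing to a subsequence, the pairing does not depend on $j$. By transversality, it is the same for all lines near $\ell$.

No pair consists of two interior points of $B$. Otherwise, let $B'\subset B$ be the arc between them. The corresponding arc $B_j'$ of $\beta_j$ and the chord bound a subdomain of $\Omega_j$, lying to the left of $B_j'$. As $B'\not\subset\ell$, there is a point $o$ whose maximal distance to $B'$ is not attained at the endpoints. At a point of $B_j'$ farthest from $o$, the subdomain is enclosed by the tangent circle centered at $o$, so $o$ is to the left of the tangent line. In the limit, $B'$ is enclosed by a circle that touches it at an interior point and lies to the left of the tangent line. This is impossible, since $B'$ does not turn left.

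Thus almost every line meets $A$ at least as many times as $B$. By the Crofton formula on $\Sp^2$, it remains to find an open set of lines having a pair inside $A$.

By Sard's theorem, we can choose a transversal line $\ell$ through an endpoint of $B$. Suppose that this crossing is paired with an interior point of $A$ or of $B$. A small translation of $\ell$ in the appropriate direction then puts both crossings in the same arc, which must be $A$. Suppose instead that it is paired with the other endpoint of $B$. The curve crosses $\ell$ in opposite directions at the two ends of a chord, so $A$ lies on the same side of $\ell$ near both crossings. We translate $\ell$ towards that side.
\end{proof}

\section{Isolated singularities of isometric embeddings}\label{sec:local}

In this section $D$ is a small closed geodesic disk centered at a point $p$ of a smooth Riemannian surface, $D^*=D\setminus\{p\}$, and $f:D^*\to\R^3$ is a smooth isometric embedding. Being $1$-Lipschitz, $f$ extends continuously to $p$, and we assume $f(p)=0$. We use normal coordinates $(x,y)$ at $p$ and their polar coordinates $(r,\theta)$, and we shrink $D$ when needed. For $a\in\Sp^2$ we put $h_a=\la f,a\ra$.

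\begin{defi}
We say that $f$ has a \emph{peak} at $p$ if $h_a\geq c|f|$ near $p$ for some $a\in\Sp^2$ and $c>0$.

We say that $p$ is an \emph{ordinary point} of the metric if either $K(p)\neq0$, or $K=\pm Y^m$ near $p$, where $m\geq1$ is an integer and $Y$ is smooth with $Y(p)=0$, $dY(p)\neq0$. If $m$ is odd, we require in addition that the geodesic curvature vector of $\{Y=0\}$ at $p$ be non-zero and point into $\{K<0\}$.
\end{defi}

Our goal is to prove that there are no peaks at ordinary points.

\subsection*{Height functions near a peak}

\begin{lem}\label{heights}
Suppose that $f$ has a peak at an ordinary point $p$. Then, after shrinking $D$, there is a non-empty open set $E\subset\Sp^2$ with the following property:
\begin{itemize}
\item[$(*)$] For every $a\in E$ we have $h_a\geq c|f|$, the function $h_a$ has no critical points in $D^*$, and its small positive level sets are Jordan curves around $p$.
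\end{itemize}
\end{lem}

\begin{proof}
Fix an open set $E$ and $c>0$ such that $h_a\geq c|f|$ on $D$ for all $a\in E$. A regular surface contained in a pointed cone misses the vertex, so $f\neq0$ on $D^*$. We take $D$ so small that $2\int_D|K|\,dA$ is less than the area of a spherical cap $\{a':|a'-a|\leq c/4\}$.

\vspace{0.1cm}
\noindent\emph{Step 1: the parabolic curve.} Suppose that $K$ changes sign across $\Gamma=\{Y=0\}$. In this step $(x,y)$ are Fermi coordinates along $\Gamma$, so the metric is $G^2dx^2+dy^2$, with $K>0$ for $y>0$. As $p$ is ordinary, $G_y>0$ near $p$. Choose $N$ so that $II>0$ for $y>0$. One of the Codazzi equations reads
$$(II_{xx}/G)_y-(II_{xy}/G)_x=G_y\,II_{yy}.$$
Integrate it over $[-\ep,\ep]\times[y,\ep]$, with $0<y<\ep$. The right side is positive, and $f$ is smooth up to the top and lateral sides of the rectangle. Hence $\int_{-\ep}^{\ep}II_{xx}(x,y)\,dx$ is bounded independently of $y$. By Fatou's lemma, the normal curvature of $\Gamma$ is integrable.

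So $f(\Gamma\setminus\{p\})$ has finite total curvature, and the unit tangents of its two branches, pointing away from $p$, have limits $d_\pm$ at $p$. These satisfy $\la d_\pm,a\ra\geq c$. After shrinking $D$, no $h_a$ with $a\in E$ has a critical point along $\Gamma\setminus\{p\}$.

\vspace{0.1cm}
\noindent\emph{Step 2: extrema.} Choose $t_0>0$ with $h_a>t_0$ on $\partial D$ for all $a\in E$. Let $a\in E$ be a regular value of $\pm N$, and put $h=h_a$. Its critical points are non-degenerate: they are extrema where $K>0$ and saddles where $K<0$. We claim that $h$ has no local extremum $q\in D^*$ with $h(q)<t_0/2$.

There is nothing to prove if $K\leq0$. Otherwise, put $D^+=D^*$ if $K\geq0$, and $D^+=\{K>0\}$ if $K$ changes sign. There are no saddles in $D^+$. Let $q$ be a local minimum, and let $U_t$ be the component of $D^+\cap\{h<t\}$ containing $q$. As $t$ increases, $U_t$ is a disk with $q$ as its only critical point, for as long as it is relatively compact in the interior of $D^+$.

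For $t\leq t_0$, this disk cannot reach $\partial D$. It cannot reach $p$, because $h\geq h(q)>0$ on it. Nor can it have a first contact with $\Gamma\setminus\{p\}$: by Step 1, sliding down along $\Gamma$ would give a contact at a lower level. So $U_{t_0}$ is relatively compact in $D^*$, with $h=t_0$ on its boundary. If $|a'-a|\leq c/4$, then $|h_{a'}-h|\leq h/4$, and so $h_{a'}$ has an interior minimum in $U_{t_0}$. Thus $\pm N(D^*)$ covers this cap, contrary to the choice of $D$.

If $q$ is a local maximum, the same argument applied to $\{h>t\}$ gives, for every $t\in(0,h(q))$, a disk containing $q$ whose boundary lies in $\{h=t\}$. These boundaries converge to $p$ as $t\to0$, and then so do the disks. This is absurd, and the claim is proved.

\vspace{0.1cm}
\noindent\emph{Step 3: saddles.} Choose $t_1<t_0/2$, independent of $a\in E$, such that $\{h_a\leq t_1\}\subset\{r<t_0/4\}$. Let $t\in(0,t_1)$ be a regular value of $h$. Each component of $\{h\leq t\}$ contains a local minimum, which must be $p$. A hole in this set would lie in $\{r<t_0/4\}$, where $h<t_0/2$, and would contain a local maximum. Hence $\{h\leq t\}$ is a disk. Since a saddle lowers the Euler characteristic of the sublevel sets, $h$ has no critical points in $\{0<h<t_1\}$, a set that contains $\{0<r<t_1\}$.

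By Sard's theorem, the image of $\{0<r<t_1\}$ under $\pm N$ meets $E$ in a null set. As $N$ is a local diffeomorphism on a dense set, this image misses $E$ altogether. The description of the sublevel sets is now valid for every $a\in E$.
\end{proof}

\subsection*{The limit unit normal}

In the next theorem nothing is assumed about the sign or the zeros of $K$.

\begin{teo}\label{limit}
Assume that $(*)$ holds for some non-empty open set $E$. Then there is a closed $C^1$ curve $\nu:\R/2\pi\mathbb{Z}\to\Sp^2$, parametrized by arc length, such that, for a suitable choice of $N$,
$$f(r,\theta)=r\,\nu(\theta)+O(r^2),\qquad N(r,\theta)\to N_0(\theta):=\nu(\theta)\times\frac{d\nu}{d\theta}(\theta)$$
uniformly as $r\to0$. For $a\in E$, the plane curve $\beta=\nu/\la\nu,a\ra$ is, up to reparametrization, a $C^1$ limit of smooth Jordan curves.
\end{teo}

We first set up the proof. Fix $a\in E$, take it as the vertical direction, and use the notation of Section \ref{sec:prelim} for the sections $\gamma_t$, with $t=h_a\in(0,t_0]$ and $t_0$ small. As $N$ omits a neighborhood of $\pm a$, the functions $v$ and $\cK$ are bounded and $|\nabla t|\geq c$. Following the gradient down to $p$, we get $cr\leq t\leq|f|\leq r$.

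Let $L(t)$ be the length of $\gamma_t$. By \eqref{second} with $F=1$ we have $|L''|\leq CL$, so $L$ is $C^1$ up to $t=0$. Also, $\int_0^tL\leq{\rm Area}\{h_a<t\}\leq Ct^2$. Thus $L(0)=0$, and
\begin{equation}\label{length}
L(t)\leq Ct .
\end{equation}

We work on the universal cover of $\{0<t\leq t_0\}$, which is a strip foliated by the levels of $t$. There $\psi$ is a real function. Since $f$ is an embedding, $\psi$ increases by $2\pi$ in each turn.

\begin{lem}\label{uc}
There is a constant $C_0$ with the following property. Let $\xi\in\R$, $0<\delta\leq1$, and $0\leq t_1<t_2\leq t_0$ with $t_2-t_1\leq\delta/C_0$. Let $U$ be a component of $\{t_1<t<t_2,\ |\psi-\xi|<\delta\}$ that contains a point where $|\psi-\xi|<\delta/2$. Then the length $L_U(t)$ of $U\cap\gamma_t$ satisfies
$$\liminf_{t\to t_i}\frac{L_U(t)}{|t-t_i|}>0,\qquad i=1,2.$$
In particular, $U$ meets every level between $t_1$ and $t_2$.
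\end{lem}

\begin{proof}
We use the iteration on nested intervals familiar from uniqueness theorems of Holmgren type. Suppose that the lower limit at $t_1$ is zero; the other case is symmetric. If $F$ is compactly supported in $(\xi-\delta,\xi+\delta)$, the function $\int_{U\cap\gamma_t}F(\psi)\,ds$ has bounded second derivative, by \eqref{second}. By our assumption, it vanishes at $t_1$ together with its first derivative.

Let $M(t,\eta)$ be the length of $U\cap\gamma_t\cap\{|\psi-\xi|\leq\eta\}$, so that $M\leq L$. For $\eta+\ep\leq\delta$, choose $F\geq0$ equal to $1$ for $|\psi-\xi|\leq\eta$, supported in $|\psi-\xi|<\eta+\ep$, and with $|F''+F|\leq C/\ep^2$. Then \eqref{second} gives
$$M(t,\eta)\leq\frac{C_1}{\ep^2}\int_{t_1}^t(t-u)\,M(u,\eta+\ep)\,du .$$
Iterating $j$ times with $\ep=\delta/(2j)$, and using $(2j)!\geq(2j/3)^{2j}$, we obtain
$$M(t,\delta/2)\leq\Big(\frac{4C_1j^2}{\delta^2}\Big)^j\frac{(t-t_1)^{2j}}{(2j)!}\max L\leq\Big(\frac{9C_1}{C_0^2}\Big)^j\max L .$$
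If $C_0^2>9C_1$, it follows that $M(t,\delta/2)=0$ for all $t$. This contradicts the hypothesis on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
\emph{Step 1: $\la f,N\ra=O(r^2)$.} Let $T$ be small, and let $\alpha$ be an arc in the strip $\{0<t<T\}$ at whose endpoints $q_\pm$ the values of $\psi$ differ by at least $4C_0T$. We claim that $|\la f,N\ra|\leq CT^2$ at some point of $\alpha$.

Put $\delta=C_0T$, and let $U_\pm$ be the component of $\{0<t<T,\ |\psi-\psi(q_\pm)|<\delta\}$ containing $q_\pm$. There is an interval of length $\delta$ lying between $\psi(U_-)$ and $\psi(U_+)$. By \eqref{jac} and \eqref{length}, the integral of $|d\psi\wedge dv|$ over its preimage is at most $CT^2$. By the coarea formula, the interval contains a regular value $\xi$ of $\psi$ such that the total variation of $v$ on $\{\psi=\xi,\ t<T\}$ is at most $CT$.

The strip is simply connected, so one component of this level set separates $q_-$ from $q_+$. This component meets $\alpha$. It also separates $U_-$ from $U_+$, and hence, by Lemma \ref{uc}, it meets every level $t\in(0,T)$. As $\varrho=O(t)$, equation \eqref{rho} gives $|\varrho|\leq CT^2$ along it. This proves the claim.

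Now fix linearly independent vectors $a_1,a_2,a_3\in E$. The corresponding angles $\psi_i$ are, up to signs and constants, the longitudes of $N$ about the axes $a_i$. These three longitudes define an immersion of $\Sp^2\setminus\{\pm a_1,\pm a_2,\pm a_3\}$, and $N$ takes values in a compact subset of this set.

Given $q$ near $p$, with $r=r(q)$, follow the level curve of $h_{a_1}$ from $q$ until $|N-N(q)|$ first equals $\Lambda r$. This does happen, because $\psi_1$ makes a full turn. The arc $\alpha$ so obtained lies in $\{h_{a_i}<Cr\}$ for all $i$. If the constant $\Lambda$ is large, the claim applies to $\alpha$ for one of the $a_i$, with $T=Cr$. On the other hand, $\alpha$ has length $O(r)$ by \eqref{length}, and $N-N(q)=O(r)$ on it. So $\la f,N(q)\ra$, and hence $\la f,N\ra$, varies by $O(r^2)$ along $\alpha$. It follows that $\la f,N\ra=O(r^2)$ at $q$.

\vspace{0.1cm}
\noindent\emph{Step 2: the tangent cone.} By Step 1, $|\nabla|f||^2=1-\la f,N\ra^2/|f|^2\geq1-C|f|^2$. Following this gradient down to $p$, we get $|f|\geq r-Cr^3$. Hence, along each radial geodesic,
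$$\int_0^r\Big|f_r(u,\theta)-\frac{f(r,\theta)}{r}\Big|^2du=r-\frac{|f(r,\theta)|^2}{r}\leq Cr^3 .$$
By the Cauchy-Schwarz inequality, $|f(u,\theta)/u-f(r,\theta)/r|\leq Cr$ for $r/2\leq u\leq r$. Summing over dyadic intervals, $f=r\nu(\theta)+O(r^2)$ for a map $\nu$ into $\Sp^2$ with $\la\nu,a\ra\geq c$. The blow-up $f_0=r\nu(\theta)$ is $1$-Lipschitz on the Euclidean plane.

\vspace{0.1cm}
\noindent\emph{Step 3: there are no creases.} We claim that if $\alpha_j$ is an arc of $\gamma_{t_j}$ of length $o(t_j)$, with $t_j\to0$, then the oscillation of $\psi$ on $\alpha_j$ tends to zero.

Suppose not. After passing to a subsequence and to suitable lifts and subarcs, $\psi$ takes the values $\xi\pm2\delta$ at the endpoints $q_j^\pm$ of $\alpha_j$, for some fixed $\xi$ and small $\delta>0$. Put $T=\delta/(2C_0)$. Let $U_j$ be the component of $\{0<t<T,\ |\psi-\xi|<\delta\}$ containing a point of $\alpha_j$ where $\psi=\xi$. By Lemma \ref{uc}, applied with $\delta/2$, it meets the compact set $\{t=T/2,\ |\psi-\xi|\leq\delta/2\}$. Only finitely many components do so, and we may assume that $U_j=U$ for all $j$.

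Apply Lemma \ref{uc} in the intervals $(0,t_j)$ and $(t_j,T)$, to points just below and just above $q_j^\pm$. We obtain simple arcs through $q_j^\pm$ on which $|\psi-\xi|>\delta$. They cross the level $t_j$ only at $q_j^\pm$, and they run from levels as close to $0$ as we like to levels as close to $T$ as we like. A path in $U$ cannot cross these arcs, so $U\cap\gamma_{t_j}\subset\alpha_j$. Thus $L_U(t_j)=o(t_j)$, contradicting Lemma \ref{uc}.

\vspace{0.1cm}
\noindent\emph{Step 4: convergence.} The Jordan curves $\gamma_t/t$ lie in the plane $x_3=1$, and their lengths are bounded above and away from zero. Parametrize them with constant speed. By Step 3, any sequence $t_j\to0$ has a subsequence along which they converge in $C^1$ to a regular curve $\beta$. We may assume that their preimages in $D$, rescaled by $1/t_j$, converge uniformly to a Lipschitz curve $X$. Then $\beta=f_0\circ X$ and $|\dot X|\leq|\dot\beta|$. As $f_0$ is $1$-Lipschitz, $|\dot X|=|\dot\beta|$.

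The curve $X$ winds once around the origin, lies on the star-shaped curve $r\la\nu(\theta),a\ra=1$, and is locally injective because $\beta$ is. So $\theta\circ X$ is a homeomorphism of circles. Since $|X|=|\beta|$, the equality of speeds says that $\theta$ is an arc length parameter of the regular $C^1$ curve $\beta/|\beta|=\nu(\theta)$.

Finally, let $q_j\to p$ with $\theta(q_j)\to\theta$. Taking $t_j=h_a(q_j)$, we see that every limit of $N(q_j)$ is orthogonal to the tangent of $\nu/\la\nu,a\ra$ at $\theta$. As $a$ varies in $E$, these tangents span $N_0(\theta)^\perp$. So the limit is $\pm N_0(\theta)$, and the sign is constant by connectedness.
\end{proof}

\subsection*{Non-existence of peaks}

Where $K>0$, the limit cone is locally convex. We now show that the same is true where $K<0$.

\begin{lem}\label{asym}
Suppose that $f$ has a peak at an ordinary point $p$.
\begin{enumerate}
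\item[(i)] If $K(p)<0$, both asymptotic directions at $q$ tend to the radial direction as $q\to p$.
\item[(ii)] Assume that $K=-Y^m$, with $Y=cy+O(r^2)$ and $c>0$. Let $\theta_*\in(0,\pi)$ be such that $N_0$ is constant neither on $(0,\theta_*]$ nor on $[\theta_*,\pi)$. Then $II(\partial_x,\partial_x)\neq0$ when $r$ and $|\theta-\theta_*|$ are small.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Here $\phi$ is smooth on $D$, so $b'=1+O(r)$ by \eqref{bsigma}. From any point of $D^*$, follow the second asymptotic curve in the direction in which $|b|$ increases. As $r\geq|b|$, this curve stays away from $p$, and it reaches $\partial D$ within a uniformly bounded interval of $\tau$. By \eqref{kappa},
$$(\kappa e^{-3\phi})'=-3\phi_n\,\kappa e^{-3\phi}+O(1).$$
Since $\kappa$ is bounded on $\partial D$, it is bounded on $D^*$. This applies to both families.

Suppose that there are asymptotic directions at points $q_j\to p$ whose angles with the radial line stay away from zero. After rescaling by $1/r(q_j)$, the corresponding asymptotic curves subconverge to a complete line that misses the origin. Their images under $f$ have curvature $|\kappa|$ in $\R^3$, so after rescaling they also converge to a complete line. This line lies in a pointed cone, which is impossible.

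\vspace{0.1cm}
(ii) Choose $0<\theta_1<\theta_*<\theta_2<\pi$ and $\delta>0$ with $|N_0(\theta_i)-N_0(\theta_*)|>3\delta$ for $i=1,2$. Let $\Sigma$ be the sector $\theta_1\leq\theta\leq\theta_2$. We first prove, for every small $\eta>0$, the following estimate. If $q\in\Sigma$ is close to $p$, $|N(q)-N_0(\theta_*)|<\delta$, and $e_1$ is an asymptotic vector at $q$ with $|\sigma|\leq\eta$, then
\begin{equation}\label{est}
|\kappa|\leq C\Big(\frac{\sigma^2}{r}+\log\frac1r\Big)\qquad\text{at }q.
\end{equation}

Fix $R>0$ small compared with $\eta$, and let $b_0,\sigma_0$ be the values of $b,\sigma$ at $q$. Follow the integral curve of $e_2/\sin\omega$ from $q$, for as long as it stays in $\Sigma$ and satisfies $|\sigma|\leq2\eta$ and $b\leq R$. Put $\ep=|\sigma|+r$. On this curve $r$ is comparable to $b$, and $y=(1+O(\ep))\,b$. From $\phi=\frac m4\log Y$ we get
$$\phi_1=\frac{m\sigma}{4b}(1+O(\ep))+O(1),\qquad\phi_n=\frac{m}{4b}(1+O(\ep)),\qquad\nabla^2\phi(e_1,e_1)=O\Big(\frac{\sigma^2}{b^2}+\frac1b\Big).$$
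By \eqref{bsigma}, $b'=1+O(\ep)$. So we may take $b$ as parameter, and $d|\sigma|/db\leq-|\sigma|/(5b)+C$. Therefore
\begin{equation}\label{decay}
|\sigma|\leq|\sigma_0|\,(b_0/b)^{1/5}+Cb,\qquad\int\frac{\ep}{b}\,db+\int|\phi_1|\,d\tau\leq C(\eta+R).
\end{equation}
In particular $|\sigma|$ stays below $2\eta$.

Next we show that the curve does not reach the sides of $\Sigma$. For a unit vector $w$, let $Q(w)$ be the integral of $k$ along the geodesic tangent to $w$, from its point closest to $p$ to the base point of $w$. For the vectors under consideration, this segment lies at height comparable to $b$, in a fixed closed subsector of $0<\theta<\pi$. There $|k|+r|\nabla k|\leq C$. So $Q$ and its derivative along the fiber are $O(r)$, and its horizontal derivatives are bounded. Its derivative along the geodesic flow is $k$. As in \eqref{bsigma}, this gives $Q(e_1)'=k\cot\omega+O(1)$, and \eqref{frame} becomes
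$$|(e^{iQ}V)'|\leq C(1+|\phi_1|).$$
By \eqref{decay}, $N$ changes by at most $C(\eta+R)<\delta$ along the curve, and so $|N-N_0(\theta_*)|<2\delta$ on it. By Theorem \ref{limit}, this inequality fails on the sides of $\Sigma$ if $R$ is small.

Hence the curve reaches $b=R$. It does so in a fixed compact subset of $D^*\cap\{K<0\}$, where $\kappa$ is bounded. Since $\phi=\frac m4\log b+O(1)$, the integral of $\phi'-\phi_n$ over any subarc is bounded, by \eqref{decay}. Integrating the linear equation \eqref{kappa}, we obtain
$$|\kappa(q)|\leq C+C\int_{b_0}^R\Big(\frac{\sigma^2}{b^2}+\frac1b\Big)db\leq C\Big(\frac{\sigma_0^2}{b_0}+\log\frac1{b_0}\Big),$$
which is \eqref{est}.

Suppose now that $\partial_x$ is asymptotic at points $q_j\to p$ with $\theta(q_j)\to\theta_*$, and put $r_j=r(q_j)$. Fix $\Lambda$ so large that the horizontal segment of length $\Lambda r_j/2$ issuing from $q_j$ leaves $\Sigma$, and take $\eta$ small in terms of $\Lambda$ and $\Sigma$. Follow the asymptotic curve tangent to $\partial_x$ at $q_j$, for arc length $s\leq\Lambda r_j$, as long as it stays in $\Sigma$ and $|\sigma|\leq\eta$.

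On this curve $r$ is comparable to $r_j$. Moreover $N\to N_0(\theta_*)$ uniformly on it, because $|dN/ds|=|k|$ is bounded. So \eqref{est} applies, and \eqref{bsigma} gives
$$\Big|\frac{d\sigma}{ds}\Big|\leq C\frac{|\sigma|}{r_j}+C\log\frac1{r_j},\qquad\sigma(0)=O(r_j).$$
By Gronwall's inequality, $\sigma\to0$ uniformly. Thus the curve is nearly horizontal, and it reaches a side of $\Sigma$. There $N$ tends to $N_0(\theta_i)\neq N_0(\theta_*)$, a contradiction.
\end{proof}

\begin{teo}\label{nopeak}
A smooth isometric embedding $f:D^*\to\R^3$ has no peak at $p$ if $p$ is an ordinary point.
\end{teo}

\begin{proof}
Suppose that it has one. By Lemma \ref{heights}, Theorem \ref{limit} applies. Let $\beta$ be the plane curve given there. Its spherical arc length is $\theta$, so its spherical length is $2\pi$.

We begin with an observation. Let $w$ be a constant vector field in the coordinates $(x,y)$, transversal to the ray $\theta=\theta_0$. Assume that $II(w,w)>0$ near $p$ in a sector around this ray. The function $u=\la f,N_0(\theta_0)\ra$ satisfies $\partial_w^2u=II(w,w)\la N,N_0(\theta_0)\ra+O(r)$. So its blow-up $\la f_0,N_0(\theta_0)\ra$ is convex in the direction $w$ near the ray. It vanishes to first order on the ray, and hence $\la\nu(\theta),N_0(\theta_0)\ra\geq0$ for $\theta$ near $\theta_0$. If this holds for all $\theta_0$ in an interval, then $\beta$ lies locally on a fixed side of each of its tangent lines there, and its tangent angle is monotone on the interval. The same is true with the opposite sign.

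If $K(p)>0$, then $II$ is definite. If $K(p)<0$, then by Lemma \ref{asym}(i) it has a fixed sign, near $p$, on the vectors making an angle of at least $\pi/4$ with the radial line. In both cases the tangent angle of $\beta$ is monotone. This contradicts Lemma \ref{curves}(i).

If $K(p)=0$, take the $x$-axis tangent to $\{Y=0\}$. We claim that the tangent angle of $\beta$ is monotone on $[0,\pi]$. This is clear if $K>0$ on that side. If $K<0$, the angles $\theta_*$ to which Lemma \ref{asym}(ii) applies form an open interval, possibly empty. The sign of $II(\partial_x,\partial_x)$ near $p$ is the same for all of them, so the tangent angle is monotone on this interval. On each remaining part of $[0,\pi]$ the normal $N_0$ is constant, and $\beta$ is straight. This proves the claim, and the same argument applies to $[\pi,2\pi]$.

Orient $\beta$ as in Lemma \ref{curves}. By part (i) of that lemma, the tangent angle is not non-decreasing on both halves. So it is non-increasing on one of them. As both halves have spherical length $\pi$, this contradicts part (ii).
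\end{proof}

\begin{remark}
Neither hypothesis can be omitted. The cone over a smooth Jordan curve of length $2\pi$ in an open hemisphere is an isometric embedding of the punctured plane with a peak. The map
$$\Big(\tfrac12\sin r\cos2\theta,\ \tfrac12\sin r\sin2\theta,\ \int_0^r\sqrt{1-\tfrac14\cos^2u}\;du\Big)$$
is an isometric immersion of a punctured disk of the round sphere with a peak.
\end{remark}

\section{The rigidity of punctured tight surfaces}\label{sec:tight}

Let $S\subset\R^3$ be a smooth, closed, connected, embedded tight surface, with convex hull $H_0$. We assume that $\{K=0\}$ has empty interior, which is automatic if $S$ is analytic. Let $S^+$ be the closure of $\{K>0\}$. We shall use three classical results.

\begin{itemize}
\item \emph{Kuiper} (\cite{Kui}, see also \cite{CeRy}). The set $S^+$ is obtained from $\partial H_0$ by deleting the interiors of finitely many disjoint plane convex disks $\Delta_i$. Note that $S$ is tangent to the plane of $\Delta_i$ along $\Gamma_i=\partial\Delta_i$, and that $K=0$ there.
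\item \emph{Alexandrov} (\cite{Al2}, see also \cite[\S5]{Bus}). The boundary of a convex body in $\R^3$ is of class $C^1$ if the area of the spherical image of each of its Borel subsets is at most a fixed constant times the area of the subset.
\item \emph{Pogorelov} (\cite[Chapter III]{Pog}). An intrinsic isometry between the boundaries of two convex bodies in $\R^3$ is the restriction of a rigid motion.
\end{itemize}

\begin{lem}\label{ordinary}
Every point of $S$ at which $K\neq0$ or $dK\neq0$ is ordinary. If $S$ is analytic, all but finitely many points of $S$ are ordinary.
\end{lem}

\begin{proof}
Suppose that $K=\pm Y^m$ near $p$, with $m$ odd. Then $\{Y=0\}$ is an arc of some $\Gamma_i$, and $K>0$ on its outer side. Its geodesic curvature equals its curvature $k_0$ as a plane curve. So $p$ is ordinary if and only if $k_0(p)\neq0$.

Near $p$, the surface is the graph of $u=g\,d^2$, where $g$ is smooth and $d$ is the signed distance to $\Gamma_i$ in its plane, positive outside. We have $\det D^2u=4g^2k_0\,d+O(d^2)$. Hence $dK(p)\neq0$ implies $k_0(p)\neq0$.

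If $S$ is analytic, then outside a finite set $\{K=0\}$ is a regular curve along which $K$ vanishes to locally constant order. A compact analytic surface contains no segment. So the zeros of $k_0$ on the arcs where $K$ changes sign form a semianalytic set of dimension zero, which is finite.
\end{proof}

\begin{teo}\label{convexpart}
Let $P\subset S$ be a finite set of ordinary points, and let $f:S\setminus P\to\R^3$ be a smooth isometric embedding. Then $f$ agrees with a rigid motion on $S^+\setminus P$.
\end{teo}

\begin{proof}
Extend $f$ continuously to $S$, and let $H$ be the convex hull of $f(S)$. We will extend $f|_{S^+}$ to an isometry from $\partial H_0$ to $\partial H$.

\vspace{0.1cm}
\noindent\emph{Step 1: $f(S^+)\subset\partial H$, and $\partial H$ is $C^1$.} The outer normals of $H$ at a point form a convex cone. By Theorem \ref{nopeak}, this cone has empty interior at the points of $f(P)$. So the support plane of $H$ in almost every direction touches $H$ at a single point, which is not in $f(P)$, and it is the tangent plane of $f$ there.

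Let $G=\{q\in S\setminus P:f(q)\in\partial H\}$, and note that $K\geq0$ on $G$. The spherical image of a Borel set $X\subset\partial H$ thus has area at most
$$\int_{G\cap f^{-1}(X)}K\,dA\leq(\max K)\,{\rm Area}(X).$$
By Alexandrov's theorem, $\partial H$ is $C^1$. Taking $X=\partial H$, we get $4\pi\leq\int_GK\,dA\leq\int_SK^+dA=4\pi$. So $G$ is dense in $\{K>0\}$, and $f(S^+)\subset\partial H$.

\vspace{0.1cm}
\noindent\emph{Step 2: the normal of $\partial H$ is constant along $f(\Gamma_i)$.} This normal is continuous, and equals $\pm N$ outside $P$. Hence it suffices to show that $dN(w)=0$ whenever $\Gamma_i$ has a tangent $w$ at a point $q\notin P$.

Suppose not. As $II$ has rank one at $q$, we have $II(w,w)\neq0$. Write the surface near $f(q)$ as a graph $u(x,y)$ over its tangent plane, with $H$ above this plane and the $x$-axis in the direction of $df(w)$. Then $u_{xx}>0$. So the curves $\{u_x=\xi\}$ foliate a neighborhood of $q$, are parametrized by $y$, and cross $\Gamma_i$.

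Along one of these curves, the function $g(y)=u-\xi x$ satisfies $g'=u_y$ and $g''=\det D^2u/u_{xx}$. The tangent plane at the crossing point supports $H$, so $g$ lies above its tangent line at that point. On the side of $S\setminus S^+$ we have $g''\leq0$, and therefore $g''=0$ on that side. Thus $K$ vanishes on an open set, a contradiction.

\vspace{0.1cm}
\noindent\emph{Step 3: the faces.} By Step 2, $f(\Gamma_i)$ lies in a face $F_i$, the intersection of $H$ with a support plane. This loop is injective outside a finite set, so it does not lie in a line, and $F_i$ is a convex disk. Near a point of $\{K>0\}\setminus P$, the map $f$ parametrizes an open piece of $\partial H$ of positive curvature. By density, $f(S^+)$ misses the relative interior of $F_i$. So $f$ maps $\Gamma_i$ into the Jordan curve $\partial F_i$. Being injective outside a finite set, this map is a homeomorphism.

Along each arc of $\Gamma_i\setminus P$, the normals of both $S$ and $f$ are constant. Hence a parallel tangent field along the arc is constant in $\R^3$ for both surfaces, and $f$ agrees with a rigid motion on the arc. The curve $\Gamma_i$ has no corners at the ordinary points $P\cap\Gamma_i$, so these arcs have total turning $2\pi$. Then the convex curve $\partial F_i$ has no corners at $f(P\cap\Gamma_i)$ either. Consequently, $f|_{\Gamma_i}$ extends to a congruence $\Delta_i\to F_i$.

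\vspace{0.1cm}
These congruences and $f|_{S^+}$ define a continuous map $\Phi:\partial H_0\to\partial H$ that is injective outside $P$. By invariance of domain, $\Phi$ is a homeomorphism from $\partial H_0\setminus P$ onto the complement of a subset of $\Phi(P\cap S^+)$. Counting the ends of these two punctured spheres, we see that $\Phi$ is a homeomorphism. It preserves lengths on each of the closed pieces $S^+$, $\Delta_i$, so it is an intrinsic isometry. By Pogorelov's theorem, it is the restriction of a rigid motion.
\end{proof}

Since $S\setminus P$ is connected, Lemma \ref{ordinary}, Theorem \ref{convexpart} and analytic continuation give:

\begin{cor}\label{analytic}
Let $S\subset\R^3$ be a real analytic tight surface, and let $Z$ be the finite set of its non-ordinary points. For any finite set $P\subset S\setminus Z$, every analytic isometric embedding of $S\setminus P$ into $\R^3$ is the restriction of a rigid motion.

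If $dK\neq0$ wherever $K=0$, this holds for every finite set $P\subset S$.
\end{cor}

\section{Punctured tori of revolution}\label{sec:torus}

By a \emph{torus of revolution} we mean the surface generated by a smooth plane Jordan curve of positive curvature, rotating about an axis of its plane that does not meet it. It is tight, and $K$ has simple zeros along its two parabolic circles.

In the smooth category, analytic continuation must be replaced by uniqueness for a hyperbolic Cauchy problem. This problem degenerates on the parabolic circles, and its data are unknown at the punctures.

\subsection*{A Cauchy problem with punctures}

Let $\lambda_1,\lambda_2$ be smooth maps from the cylinder $(\R/2\pi\mathbb{Z})\times(0,T)$, with coordinates $(x,t)$, into $\R\cup\{\infty\}$. Put
$$X_i=\partial_x+\lambda_i\partial_t,\qquad u_1=\lambda_1-1,\qquad u_2=\lambda_2+1,\qquad|u|=\max\{|u_1|,|u_2|\}.$$
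We say that $u$ is \emph{flat} at $x_0$ if, for every $M$, we have $|u|=O(t^M)$ as $(x,t)\to(x_0,0)$.

\begin{lem}\label{cauchy}
Assume that, for some constant $C_2>0$,
\begin{equation}\label{ineq}
|X_2u_1|\leq C_2\frac{|u|}{t},\qquad|X_1u_2|\leq C_2\frac{|u|}{t}\qquad\text{wherever }|u|\leq\tfrac12 .
\end{equation}
If $u$ is flat at every point outside a finite set $P_0$, then $u\equiv0$.
\end{lem}

\begin{proof}
Let $u$ be flat at $x_0$. In a small triangle $\{t>0,\ |x-x_0|\leq2(\ep-t)\}$ we have $|u|\leq\frac12$, and the integral curves of $X_1,X_2$ stay in it as $t$ decreases. So the maximum $\mu(t)$ of $|u|$ on its section at height $t$ satisfies
$$\mu(t)\leq2C_2\int_0^t\frac{\mu(s)}{s}\,ds .$$
As $\mu=O(t^M)$ for some $M>2C_2$, we get $\mu=0$. The same estimate continues the vanishing of $u$ from each positive level, where the slopes $\lambda_i$ are as close to $\pm1$ as we like. Hence $u=0$ on the domain of determinacy $\{t\leq{\rm dist}(x,P_0)\}$. It therefore suffices to prove that $u$ is also flat at the points of $P_0$.

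Say $0\in P_0$. We now use $x$ as the time variable. Fix a small $x_1\in(0,1)$, put $d=t-x$, and consider
$$\mathcal{R}=\{0<x\leq x_1,\ 0<d\leq\ep(1+x)\},\qquad w=d^{M}t^{-A},$$
where $A=6C_2$, $M\geq A+2C_2+2$, and $\ep$ is small in terms of $M$. Note that $w\leq d^{M-A}\leq d^2$ on $\mathcal{R}$. As $u$ vanishes on one side of the line $d=0$, it vanishes to infinite order on it. So $|u|/w\to0$ as $d\to0$, locally uniformly in $x\in(0,x_1]$. In particular $|u|<w$ on $\mathcal{R}\cap\{x=x_1\}$.

We claim that $|u|<w$ on $\mathcal{R}$. Otherwise, there is a point of $\mathcal{R}$ with the largest $x$ at which this fails. There $x<x_1$ and $|u|=w\leq d^2$. At this point $X_1d=u_1<\ep$ and $X_2d<0$, so both integral curves enter $\mathcal{R}$ as $x$ increases. Moreover,
$$X_1\log w=\frac{Mu_1}{d}-\frac{A\lambda_1}{t}\leq Md-\frac{A}{2t}\leq-\frac{2C_2}{t},$$
$$X_2\log w=\frac{M(\lambda_2-1)}{d}-\frac{A\lambda_2}{t}\leq-\frac{3(M-A)}{2t}\leq-\frac{2C_2}{t}.$$
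If $|u_1|=w$ at the point, then \eqref{ineq} gives $X_2\log(|u_1|/w)>0$. If $|u_2|=w$, it gives $X_1\log(|u_2|/w)>0$. In both cases $|u|>w$ at points of $\mathcal{R}$ with larger $x$, a contradiction.

Thus $|u|\leq t^{M-A}$ for $0\leq x\leq t\leq\ep$. The change $x\mapsto-x$, $(\lambda_1,\lambda_2)\mapsto(-\lambda_2,-\lambda_1)$ gives the same bound for $x\leq0$. As $M$ is arbitrary, $u$ is flat at $0$.
\end{proof}

\subsection*{Smooth rigidity}

\begin{teo}\label{torus}
Let $S\subset\R^3$ be a torus of revolution, and let $P\subset S$ be any finite set. Then every smooth isometric embedding $f:S\setminus P\to\R^3$ is the restriction of a rigid motion.
\end{teo}

\begin{proof}
By Lemma \ref{ordinary} and Theorem \ref{convexpart}, we may assume that $f$ is the identity on $S^+\setminus P$.

Write the metric of the annulus $\{K<0\}$ as $ds^2+\rho(s)^2dx^2$, with $0<s<s_1$ and $x\in\R/2\pi\mathbb{Z}$. The asymptotic directions of $S$ have slopes $ds/dx=\pm z(s)$, where $z>0$ and $z^2$ is smooth with simple zeros at $0$ and $s_1$. In the coordinate $t=\int_0^sds/z\in(0,t_1)$ they have slopes $dt/dx=\pm1$. Near $s=0$, both $t$ and $z$ are comparable to $\sqrt s$.

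The two asymptotic line fields of $f$ are distinguished by the sign of $k$. Label them as those of $S$, let $z_1,z_2$ be their slopes $ds/dx$, and put $\lambda_i=z_i/z$. So $X_i=\partial_x+z_i\partial_s=\partial_x+\lambda_i\partial_t$, and $S$ itself corresponds to $u=0$. By \eqref{cod}, the vector $\nabla_{X_2}X_1+X_1(\phi)X_2$ is parallel to $X_1$. In coordinates, this says
$$X_2z_1=\rho\rho_s+\frac{\rho_s}{\rho}\,z_1(z_1+z_2)+\phi_s\,z_1(z_1-z_2).$$
Hence $X_2\lambda_1=X_2z_1/z-z_s\lambda_1\lambda_2$ is a quadratic polynomial in $(\lambda_1,\lambda_2)$. Its coefficients are linear combinations of $\rho\rho_s/z$, $z\rho_s/\rho$, $z\phi_s$ and $z_s$. They depend only on $t$, and they are $O(1/t)$ on $(0,T)$ for each $T<t_1$. The polynomial vanishes at $(1,-1)$, because $S$ satisfies the same equation. The same holds for $X_1\lambda_2$. This proves \eqref{ineq} for $t<T$, away from $P$.

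Let $t_*\in[0,t_1]$ be the largest number such that $f$ is the identity on $\{0\leq t\leq t_*\}\setminus P$. Suppose that $t_*<t_1$. The second fundamental forms of $f$ and $S$ agree to infinite order along $\{t=t_*\}\setminus P$, so $u$ vanishes to infinite order there. This is also true if $t_*=0$: in that case the $z_i$ are the roots of $II_{ss}z_i^2+2II_{sx}z_i+II_{xx}=0$, where $II_{ss}\neq0$ and the discriminant is comparable to $s$.

Choose a strip $\{t_*<t<t_*+\ep\}$ free of punctures. Lemma \ref{cauchy}, in the variable $t-t_*$, shows that $u=0$ on it. So $f$ and $S$ have the same asymptotic directions and the same $k$ there, and hence the same second fundamental form. By Bonnet's theorem, $f$ is a rigid motion on the strip. This motion is the identity, since $f$ agrees with the identity to first order along $\{t=t_*\}\setminus P$. This contradicts the choice of $t_*$. Therefore $t_*=t_1$, and $f$ is the identity.
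\end{proof}

\subsection*{Open problems}

\noindent{\bf Problem 1.} Does Corollary \ref{analytic} remain true if $P$ meets the finite set $Z$?

\vspace{0.2cm}
Theorem \ref{limit} does not depend on the zeros of $K$. However, if several parabolic curves meet at a puncture, our argument does not exclude inflections of the limit cone along each of them, and Lemma \ref{curves} no longer gives a contradiction.

\vspace{0.3cm}
\noindent{\bf Problem 2.} Does Theorem \ref{torus} hold for all smooth tight surfaces that satisfy the hypotheses of Nirenberg's theorem \cite{Nir}?

\vspace{0.2cm}
Theorem \ref{convexpart} applies to these surfaces, with arbitrary punctures. What remains is the uniqueness problem in the region $K<0$, in the absence of rotational symmetry.

\end{document}
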